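\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}
\newcommand{\cl}{{\rm cl}}
\newcommand{\del}{\backslash}

\title[Excluded minors for frame matroids]{Only Finitely Many Excluded Minors for Frame Matroids Are Not $3$-Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeVos, Funk, and Pivotto (2017) found eighteen excluded minors for the class of frame matroids that are not $3$-connected, described the form of any others, and anticipated that the complete list is finite. We prove that it is.
\end{abstract}

\maketitle

\section{Introduction}

A matroid is \emph{frame} if it can be extended so as to have a basis with the property that every element is spanned by at most two basis elements. Graphic matroids, bicircular matroids, and Dowling geometries are all frame, and Zaslavsky~\cite{zas94} showed that the frame matroids are exactly those represented by biased graphs. The class is minor-closed, but Chen and Geelen~\cite{cg18} proved that it has infinitely many excluded minors. It is also not closed under $2$-sums, so an excluded minor need not be $3$-connected.

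DeVos, Funk, and Pivotto~\cite{dfp17} studied the excluded minors that are not $3$-connected. They found eighteen, and proved that any other is a $2$-sum of $U_{2,4}$ and a $3$-connected non-binary frame matroid. They left this last case open, anticipating that the list would grow but remain finite. Our main result confirms this.

\begin{theorem}\label{main}
Up to isomorphism, only finitely many excluded minors for the class of frame matroids are not $3$-connected.
\end{theorem}

Thus a finite list accounts for everything that can go wrong when frame matroids are combined by $2$-sums.

\begin{corollary}
There is a finite set $\mathcal X$ of matroids such that a matroid is frame if and only if all of its $3$-connected minors are frame and none of its minors is isomorphic to a member of $\mathcal X$.
\end{corollary}

Let $t$ be an element of a matroid $M$. A \emph{$t$-graph} for $M$ is a biased graph without isolated vertices that represents $M$ and in which $t$ is an unbalanced loop. The end of $t$ is the \emph{root}. The \emph{star} $D_v$ of a vertex $v$ is the set of all edges incident with $v$, loops included. The case left open in~\cite{dfp17} concerns the existence of $t$-graphs, and Theorem~\ref{main} is a consequence of the next result.

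\begin{theorem}\label{local}
There is an integer $n$ with the following property. Let $N$ be a $3$-connected frame matroid with at least $n$ elements, and let $t\in E(N)$. If $N\del e$ has a $t$-graph for all $e\in E(N)-\{t\}$, then $N$ has a $t$-graph.
\end{theorem}

We follow the approach by which Bastida et al.~\cite{bas25} determined the excluded minors for the class of spike minors. A spike is recognised from its legs, whatever its circuit-hyperplanes may be. They show that the legs of different single-element deletions of a large excluded minor have to agree, and so fit together to give a spike. Here stars take the place of legs, and the balanced cycles are left unspecified. Stars are not always unique, but the following theorem is an adequate substitute.

\begin{theorem}\label{count}
There is an integer $c$ such that, for every $3$-connected non-graphic matroid $M$ and every $t\in E(M)$, the $t$-graphs for $M$ give at most $c$ different collections of stars of non-root vertices.
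\end{theorem}

Earlier results on the number of representations of a frame matroid include those of Slilaty~\cite{sli06}, for $3$-connected biased graphs with three disjoint unbalanced cycles, and of DeVos and Funk~\cite{df18}, for almost balanced biased graphs. Recognising a matroid from its stars goes back to Seymour~\cite{sey81}, and underlies the quasi-graphic matroids of Geelen, Gerards, and Whittle~\cite{ggw18}. Chen~\cite{che21} used stars common to all representations to find the $9$-connected excluded minors for that class. Amalgamating representations of deletions is a standard step in excluded-minor proofs over fields; see~\cite{ggk00}. Our constants are large, and we do not determine the list in Theorem~\ref{main}.

For undefined matroid terms, see Oxley~\cite{ox11}. Section~\ref{prelim} collects the tools. Theorem~\ref{count} is established in Section~\ref{proof1}, and Theorems~\ref{local} and~\ref{main} in Section~\ref{proof2}.

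\section{Preliminaries}\label{prelim}

A \emph{biased graph} is a graph $G$ with a set of \emph{balanced} cycles such that no theta subgraph contains exactly two of them. A subgraph is \emph{balanced} if all of its cycles are, and a \emph{link} is an edge that is not a loop. In the matroid represented by $G$, an edge set $X$ has rank $|V(X)|-b(X)$, where $b(X)$ is the number of balanced components of $G[X]$. We use the usual minor operations and $2$-sums of biased graphs~\cite{dfp17}.

Circuits are connected subgraphs. So if $G$ is a $t$-graph for $M$, and $A$ is a set containing $t$ such that $M|A$ is connected, then $G[A]$ is connected and $r(A)=|V(A)|$. If the only unbalanced cycles of $G$ are loops, then $M$ is graphic, as is seen by turning these loops into links to a new vertex. Reversing this construction shows that a connected graphic matroid with at least two elements has a $t$-graph for every $t$.

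A set is \emph{open} if its complement is a flat. No circuit meets an open set in exactly one element, and in a loopless frame matroid all stars are open. If $D_1,\ldots,D_k$ are open and each has an element lying in no earlier one, then
\begin{equation}\label{drop}
r\big(E(M)-(D_1\cup\cdots\cup D_k)\big)\le r(M)-k.
\end{equation}
In a connected graph, the stars of vertices outside a given subgraph can be ordered in this way, by decreasing distance from that subgraph.

The first lemma is a variant of the criteria in~\cite{ggw18,sey81}.

\begin{lemma}\label{recognise}
Let $G$ be a connected graph with edge set $E(M)$ and $r(M)$ vertices, in which $t$ is a loop. If all stars of $G$ are open in $M$, then $G$ is a $t$-graph for $M$, its balanced cycles being those that are circuits of $M$.
\end{lemma}

\begin{proof}
Let $w$ be the end of $t$. No vertex is incident with exactly one edge of a circuit. Hence $Z\cup\{t\}$ is independent for every forest $Z$. A connected subgraph $H$ can be made spanning by adding links to new vertices, each of which raises the rank, so $r(E(H))\le |V(H)|$.

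Suppose that a circuit $C$ is disconnected in $G$. Contract its components, and consider a leaf of a minimal tree joining them to each other and to $w$. This gives a component $C_1$ of $C$ and a connected subgraph $H$, disjoint from $C_1$, that contains $w$ and $C-C_1$. If $Z$ is a spanning tree of $H$, then $Z\cup\{t\}$ spans $C-C_1$, so $C_1\cup Z\cup\{t\}$ contains a circuit. This circuit avoids $Z\cup\{t\}$ by the first observation, contradicting the independence of $C_1$.

So all circuits are connected. It follows that a set is independent exactly when each of its components is a tree, or has just one cycle and that cycle is independent. The theta property follows from circuit elimination.
\end{proof}

\begin{lemma}\label{glue}
Let $N$ be a connected matroid, and let $(F,E_1,E_2)$ partition $E(N)$, where $t\in F$ and
$$r(F\cup E_1)+r(F\cup E_2)=r(N)+r(F).$$
For $i\in\{1,2\}$, let $G_i$ be a $t$-graph for $N|(F\cup E_i)$. Suppose that $G_1[F]$ and $G_2[F]$ are the same connected graph $H$, with root $w$, and that
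\begin{enumerate}[{\rm (i)}]
\item for all $y\ne w$, the graph $H-y$ has no balanced component, and
\item either $H-w$ has no balanced component, or $H-w$ is connected and both $G_1-w$ and $G_2-w$ are balanced.
\end{enumerate}
Then $N$ has a $t$-graph.
\end{lemma}

\begin{proof}
Form $G$ by identifying $G_1$ and $G_2$ along $H$. The sets $E_1$ and $E_2$ are skew in $N/F$, so a component of $G_i$ avoiding $H$ would be a separator of $N$. Thus $G_1$, $G_2$, and $G$ are connected, and $|V(G)|=r(N)$. By Lemma~\ref{recognise}, it suffices to show that each star $D_y$ of $G$ is open. For $y\notin V(H)$, this follows from skewness.

Let $y\in V(H)$, and suppose that $H-y$ has no balanced component. Put $\Phi=F-D_y$ and $\Phi_i=(F\cup E_i)-D_y$. Then $r(\Phi)=r(F)-1$ and $r(\Phi_2\cup F)=r(\Phi_2)+1$. By skewness,
$$r(\Phi_2\cup F\cup E_1)=r(\Phi_2)+r(F\cup E_1)-r(\Phi).$$
So contracting $\Phi_2-\Phi$ from $N/\Phi$ does not change its restriction to $(F\cup E_1)-\Phi$. Hence $\Phi_1\cup\Phi_2$ spans no element of $(F\cup E_1)-\Phi_1$. By symmetry, $\Phi_1\cup\Phi_2$ is a flat.

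Lastly, suppose that $y=w$ and the second alternative in (ii) holds. Extend a spanning tree of $H-w$ to maximal forests of $G_1-w$ and $G_2-w$. Their union $Z$ is a forest that spans $E(G-w)$ in $N$. If $f\in D_w$, then $Z\cup\{f\}$ is independent, because the stars of the other vertices are open. Thus $D_w$ is open.
\end{proof}

\begin{lemma}\label{unroll}
Let $M$ be a connected matroid having a $t$-graph. If $M/t$ is graphic, then $M$ has a $t$-graph $G$, with root $w$, such that $G-w$ is balanced.
\end{lemma}

\begin{proof}
We use induction on $|E(M)|$. Let $G$ be a $t$-graph with root $w$. Suppose that a vertex $y\ne w$ separates a subgraph $Y$ from $w$. Then $M$ is the $2$-sum of matroids $M_1$ and $M_2$, represented by $G$ with $Y$ replaced by an unbalanced loop $p$ at $y$, and by $Y$ together with $p$, respectively. Now $M_2$ is isomorphic to a minor of $M/t$, so it is graphic. By induction, $M_1$ has a $t$-graph of the required kind. In it, $p$ is a link, since $p$ is not parallel to $t$. Taking the $2$-sum with a graph for $M_2$ along $p$ gives the result.

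So assume there is no such $y$. If $G-w$ has an unbalanced cycle that is not a loop, then two paths join it to $w$ and meet only at $w$. This gives a $U_{2,4}$-minor of $M/t$, a contradiction. Now replace each loop at a vertex $v\ne w$ by a link $vw$. The new star of $w$ is the complement of the set of links of $G-w$, so it is open, and Lemma~\ref{recognise} applies.
\end{proof}

\begin{lemma}\label{size}
If $N$ is a cosimple frame matroid, then $|X|\le 3r^*(X)$ for all $X\subseteq E(N)$.
\end{lemma}

\begin{proof}
The matroid $N/(E(N)-X)$ is cosimple and frame, with corank $r^*(X)$. We may delete its loops. If what remains has $m$ elements and rank $r$, then every star has at least three edges, so $3r\le 2m$. That is, $m\le 3(m-r)$.
\end{proof}

The remaining two lemmas are quoted. The first combines Theorems~1.1 and~2.2 of~\cite{dfp17}. In the second, (i) follows from the main theorem of Lemos and Oxley~\cite{lo03} and (ii) is due to Bixby and Coullard~\cite{bc87}; in both parts, a minor means the matroid itself rather than an isomorphic copy.

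\begin{lemma}\label{dfp}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item Apart from eighteen matroids, every excluded minor for the class of frame matroids that is not $3$-connected is a $2$-sum of $U_{2,4}$ and a $3$-connected non-binary frame matroid.
\item The $2$-sum of connected matroids $M_1$ and $M_2$ with basepoint $t$ is frame if and only if either one of them is graphic and the other is frame, or both have $t$-graphs.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{minors}
Let $M_0$ be a non-empty minor of a $3$-connected matroid $M$.
\begin{enumerate}[{\rm (i)}]
\item There is a $3$-connected minor of $M$ that has $M_0$ as a minor and whose size is bounded by a function of $|E(M_0)|$.
\item If $M_0$ is $3$-connected with at least four elements and $e\in E(M)-E(M_0)$, then $M$ has a $3$-connected minor that contains $e$, has $M_0$ as a minor, and has at most $|E(M_0)|+4$ elements.
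\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{count}}\label{proof1}

We shall need Theorem~\ref{count} in a slightly more general form. The \emph{neighbours} of a vertex set $R$ are the vertices outside $R$ that are adjacent to it, and the \emph{edges at $R$} are those with an end in $R$. A $t$-graph $G$ for a simple connected matroid, with root $w$, is \emph{reduced} if
\begin{enumerate}[(R1)]
\item $G-y$ is connected for every vertex $y$, and
\item whenever a non-empty set $R\subseteq V(G)-\{w\}$ induces a connected subgraph and has at most two neighbours, the edges at $R$ form an unbalanced subgraph.
\end{enumerate}

\begin{lemma}\label{reduced}
Let $M$ be obtained from a $3$-connected non-graphic matroid by replacing $t$ with a series class $T$ containing $t$, where possibly $T=\{t\}$. If $G$ is a $t$-graph for $M$ in which every star has at least three edges, then $G$ is reduced.
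\end{lemma}

\begin{proof}
Every $2$-separation of $M$ has a side inside the independent set $T$. Let $R$ be a component of $G-y$ for a cut vertex $y$, or a set violating (R2), and let $Y$ be the set of edges at $R$. Then $r(Y)\le |R|+1$ and $r(E(M)-Y)\le r(M)-|R|$, so $Y$ is $2$-separating. Since $|Y|\ge 3$ and $2|Y|\ge 3|R|+1$, the set $Y$ is dependent.

If $y$ is a cut vertex, two components of $G-y$ therefore give a $2$-separation with both sides dependent, which is impossible. If $R$ violates (R2), then $E(M)-Y\subseteq T$. Thus $M$ is obtained from the cycle matroid of $Y$ by adding a path between the two neighbours of $R$, so $M$ is graphic, a contradiction.
\end{proof}

\begin{lemma}\label{few}
There is an integer $c$ such that, if $M$ has a reduced $t$-graph, then the $t$-graphs for $M$ give at most $c$ different collections of stars of non-root vertices.
\end{lemma}

\begin{proof}
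Fix a reduced $t$-graph $G$ with root $w$, and let $G'$ be any $t$-graph for $M$. Vertices and adjacency refer to $G$ unless we say otherwise. A star of $G$ is \emph{shared} if it is also a star of $G'$.

The \emph{support} of an open set $D$ is the set of vertices in balanced components of the spanning subgraph $G\del D$. An edge with no end in the support is not in $D$. Loops at vertices of the support, and links with exactly one end in it, are in $D$. In particular, $D=D_x$ if the support is $\{x\}$. Of the stars of $G'$, only the root star has $w$ in its support.

\begin{sublemma}\label{cover}
Let $A$ be a flat containing $t$ such that $M|A$ is connected, and let $O=V(G)-V(A)$. Then exactly $|O|$ stars of $G'$ avoid $A$, and the union of their supports is $O$.
\end{sublemma}

The set $A$ covers $r(A)$ vertices in each graph, which gives the count. The supports of these stars avoid $V(A)$, as $G[A]$ is connected and unbalanced. Suppose that $v\in O$ lies in none of them, and extend $M$ by adding an unbalanced loop $\ell$ to $G$ at $v$. The complement of each of the $|O|$ stars spans $A\cup\{\ell\}$. As in (\ref{drop}), the closures of these complements meet in a flat of rank at most $r(M)-|O|=r(A)$. Hence $A$ spans $\ell$, a contradiction. This proves (\ref{cover}).

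For $x\ne w$, let $A_x$ be the component of the matroid $M\del D_x$ that contains $t$. This is a flat of $M$. Let $R$ be the vertex set of a component of $G-x-V(A_x)$. The edges of $G-x$ at $R$ are skew to $A_x$, so they have rank $|R|$. Hence they form a balanced subgraph, and $R$ has exactly one neighbour $y$ in $V(A_x)$. By (R1), $x$ is also a neighbour of $R$. We call $R$ a \emph{lobe} with \emph{base} $y$ and \emph{apex} $x$.

On contracting a spanning tree of $R$, the edges leaving $R$ fall into parallel classes. There is one class $K_0$ of edges to $y$, and there are classes $K_1,\ldots,K_s$ of edges to $x$. By (R2), $s\ge 2$. Thus an unbalanced cycle within $R\cup\{x\}$ passes through $x$. If $y\ne w$, this cycle shows that $x\in V(A_y)$. Applying (\ref{cover}) to $A_x$ and $A_y$ gives the following.

\begin{sublemma}\label{easy}
If $x\ne w$ is the apex of no lobe, then $D_x$ is shared. If a lobe has apex $x$ and base $y\ne w$, then $G'$ has a star whose support contains $y$ but not $x$.
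\end{sublemma}

Call a non-root vertex \emph{blocking} if it lies on every unbalanced cycle other than $t$. Until (\ref{three}) has been proved, we assume that $G$ does not have two blocking vertices.

\begin{sublemma}\label{cross}
Let $R$ be a lobe with base $y$ and apex $x$, and suppose that $u\in R$ is the apex of a lobe $R'$ with base $y'$. Then $R=\{u\}$, $R'=\{x\}$, and $y\ne y'$.
\end{sublemma}

An unbalanced cycle through $u$ must contain $x$, so $x\in R'$. Hence the neighbours of $R\cup R'$ lie in $\{y,y'\}$. Suppose there is at most one. By (R1), $R\cup R'=V(G)-\{w\}$, and by symmetry we may assume that $y=w$. Each component of $R'-(R\cup\{x\})$ has its neighbours in $\{w,x\}$, and so violates (R2). Thus $V(G)=R\cup\{w,x\}$, and $x$ is blocking. An unbalanced cycle through $x\in R'$ must contain $u$, so $u$ is blocking too, a contradiction.

Therefore $y$ and $y'$ are distinct and lie outside $R\cup R'$. A component of $R\cap R'$ has its neighbours in $\{u,x\}$. Its edges to $u$ form one class, as do its edges to $x$, so it violates (R2). Hence $R\cap R'=\emptyset$. Now each component of $R-\{u\}$ has its neighbours in $\{u,y\}$, and again violates (R2). So $R=\{u\}$ and, symmetrically, $R'=\{x\}$. This proves (\ref{cross}).

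In the situation of (\ref{cross}), we say that $u$ and $x$ are \emph{coupled}. The edges at $\{u,x\}$ are then an edge $f=uy$, an edge $f'=xy'$, and a set $B$ of at least two edges joining $u$ and $x$. Each of $u$ and $x$ is the apex of just one lobe.

\begin{sublemma}\label{coupled}
If $u$ and $x$ are coupled and $y'\ne w$, then $D_u$ is shared. Symmetrically, if $y\ne w$, then $D_x$ is shared.
\end{sublemma}

By (\ref{cover}), $G'$ has two stars $\alpha$ and $\beta$ with supports inside $\{u,x\}$. Suppose that neither is $D_u$. Then both supports contain $x$, so $f'\in\alpha\cap\beta$. By (\ref{easy}), $G'$ has a star $\gamma$ whose support contains $y'$ but not $u$. As $f'\notin\gamma$, this support contains $x$, and so $B\subseteq\gamma$. Each edge of $B$ is therefore omitted by $\alpha$ or $\beta$, and each of these stars omits at most one such edge. Hence both have support $\{u,x\}$, and $f\in\alpha\cap\beta$. No further star of $G'$ meets $B\cup\{f\}$, so no further star has $y$ in its support. But the root star, if $y=w$, or the star given by (\ref{easy}), if $y\ne w$, is such a star. Thus (\ref{coupled}) holds.

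A \emph{root lobe} is a lobe with base $w$, and a vertex is \emph{special} if it is the apex of a root lobe. By (\ref{cross}), no vertex of a root lobe is special. In particular, distinct root lobes are disjoint.

\begin{sublemma}\label{apex}
For each $x\ne w$, some star $\psi_x$ of $G'$ has a support consisting of $x$ and, possibly, vertices of root lobes with apex $x$. In particular, $D_x$ is shared unless $x$ is special.
\end{sublemma}

If $x$ is coupled, this follows from (\ref{cover}) and (\ref{coupled}). So assume that $x$ is not coupled. By (\ref{cover}), some star $\psi_x$ has a support consisting of $x$ and vertices of lobes with apex $x$. Let $R$ be such a lobe, with base $y\ne w$, and let $\gamma$ be the star of $G'$ given by (\ref{easy}). By (\ref{easy}) and (\ref{cross}), the stars of the vertices in $R$ are shared. Hence neither $\psi_x$ nor $\gamma$ contains an edge within $R$, and no edge leaving $R$ lies in both.

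Each of the two supports thus contains $R$ or avoids it. So $\gamma$ contains either $K_0$ or all of $K_1,\ldots,K_s$. If the support of $\psi_x$ contains $R$, then $\psi_x$ contains $K_0$ and all but at most one of $K_1,\ldots,K_s$, which is impossible. This proves (\ref{apex}).

\begin{sublemma}\label{three}
There are at most three possibilities for the collection of non-root stars of $G'$.
\end{sublemma}

By (\ref{apex}), this collection consists of the stars $D_v$ of the non-special vertices $v\ne w$ and the stars $\psi_x$ of the special vertices $x$. The star $\psi_x$ contains every edge at $x$ that is not at one of its root lobes.

Let $R$ be a root lobe with apex $x$, and let $\Phi$ be the complement of the root star of $G'$. The flat $\Phi$ contains every edge lying in two non-root stars. It does not span $t$, so it does not contain $K_0$ together with two other classes of $R$. Consequently $\psi_x$ omits exactly one class of $R$, and this class is $K_0$ unless $s=2$. So there are at most three choices for the omitted class. In each case, the remaining classes and the edges within $R$ give an unbalanced cycle of $G'$ that avoids its root.

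It suffices to show that the choice at one root lobe $R_1$ determines the choice at any other root lobe $R_2$. Suppose that $G'$ and $G''$ make the same choice at $R_1$ and different choices at $R_2$. Then the three classes of $R_2$ can be labelled $K$, $K'$, $K''$ so that the flat $\Phi$ of $G'$ contains $K\cup K'$, while that of $G''$ contains $K\cup K''$. Let $J$ consist of the links of $G-w$ not at a root lobe, the edges within $R_1$ or $R_2$, and the classes of $R_1$ that are not omitted. Both flats contain $J\cup K$. In $G'$, this set is connected, is unbalanced, and covers the ends of the edges of $K'$. So it spans $K'$. The flat of $G''$ now contains all three classes of $R_2$, a contradiction. Hence (\ref{three}) holds.

We may now assume that $G$ has two blocking vertices $x$ and $x'$. Each $\{x,x'\}$-bridge of $G\del t$ is balanced, since a cycle through $x$ and $x'$ within one bridge extends to a theta whose other two cycles each miss $x$ or $x'$. By (R2), $G\del t$ consists of the bridge $H$ containing $w$ and a set $B$ of edges joining $x$ and $x'$.

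\begin{sublemma}\label{allbutthree}
If $u\notin\{w,x,x'\}$, then $D_u$ is shared.
\end{sublemma}

Otherwise $u$ is the apex of a lobe $R$, with base $y$ say. An unbalanced cycle through $u$ within $R\cup\{u\}$ consists of an edge $f\in B$ and a path of $H$. So $x,x'\in R$, and every $x$--$x'$ path of $H$ forms an unbalanced cycle with $f$. As the edges of $G-u$ at $R$ form a balanced subgraph, $B=\{f\}$, and $f$ is a cut edge of this subgraph. The side of this cut not containing $y$ has only two neighbours, namely $u$ and an end of $f$, and it violates (R2). This proves (\ref{allbutthree}).

Call the other three vertices of $G'$ \emph{free}. Let $Q$ be a component of $G-\{w,x,x'\}$. By (R2), $Q$ is adjacent to each of $w$, $x$, and $x'$. As $H$ is balanced, the edges leaving $Q$ form three classes, one for each of these vertices. In $G'$, the edges of a class either all go to one free vertex or are all loops. Let $p_Q$ map each of $w$, $x$, and $x'$ to this free vertex, or to $\infty$ in the case of loops. The edges at $Q$ have rank $|Q|+2$, so the image of $p_Q$ includes at least two free vertices.

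\begin{sublemma}\label{twins}
The map $p_Q$ does not depend on $Q$.
\end{sublemma}

Let $p$ and $p'$ be the maps for two components. For distinct $i,j\in\{w,x,x'\}$, an $i$--$j$ path through each component gives a circuit of $M$. Reading this circuit in $G'$, we see that no free vertex occurs exactly once among $p(i)$, $p(j)$, $p'(i)$, $p'(j)$, and that some free vertex lies in both $\{p(i),p(j)\}$ and $\{p'(i),p'(j)\}$.

Write $\{w,x,x'\}=\{i,j,k\}$, where $p(i)=a$ and $p(j)=b$ are distinct free vertices. Then $\{p'(i),p'(j)\}=\{a,b\}$. If $p(k)$ is the third free vertex, the same holds for every pair, so $p'=p$. If $p(k)=a$, then $\{p'(j),p'(k)\}=\{a,b\}$, so $p'(i)=p'(k)$, and the pair $\{i,k\}$ shows that this value is $a$. The case $p(k)=b$ is symmetric. If $p(k)=\infty$, then the pair $\{i,k\}$ rules out $p'(i)=b$, and the pairs $\{i,k\}$ and $\{j,k\}$ give $p'(k)\in\{a,\infty\}\cap\{b,\infty\}$. Thus (\ref{twins}) holds.

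It remains to place the edges within $\{w,x,x'\}$, and at most three of these lie outside $B$. So the number of possibilities for $G'$ is bounded if $|B|\le 3$. Assume that $|B|\ge 4$. Then $B$ is a line not spanning $t$, so in $G'$ it lies on the two non-root free vertices. The root star of $G'$ has $w$, but neither $x$ nor $x'$, in its support. The other two free stars have $x$ or $x'$, but not $w$, in their supports. Suppose that one of the latter omits an edge $f\in B$, so that its support contains both $x$ and $x'$.

If there is no component $Q$, then this star and the root star both contain the edges $wx$ and $wx'$, while the third star contains one of them. This is impossible. If $Q$ exists, each free star contains at least one class of $Q$, and hence exactly one. The star omitting $f$ must then omit the classes for $x$ and $x'$, so $f$ forms a balanced cycle with a path through $Q$. At most one edge of $B$ does this, and all of the others are links of $G'$ between the same two vertices. The number of possibilities for $G'$ is again bounded, and the lemma follows.
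\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
As $M$ is cosimple, every star of a $t$-graph for $M$ has at least three edges. Now apply Lemmas~\ref{reduced} and~\ref{few}.
\end{proof}

\section{Proofs of Theorems~\ref{local} and~\ref{main}}\label{proof2}

To prove Theorem~\ref{local}, we remove many small, non-interacting parts of $N$, leaving a matroid that is $3$-connected up to series classes. Lemma~\ref{few} gives two deletions whose $t$-graphs agree on what is left, and Lemma~\ref{glue} combines them.

Let $N$ be a $3$-connected non-graphic matroid with ground set $E$, and let $t\in E$. A \emph{skeleton} is a set $F$ containing $t$ such that $N|F$ is connected and its cosimplification $M$, chosen to contain $t$, satisfies the following: $M$ is $3$-connected and non-graphic, and $M/t$ is non-graphic if $N/t$ is. Thus $E$ is a skeleton. The \emph{classes} of $F$ are the series classes of $N|F$, and the one containing $t$ is its \emph{root class}.

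\begin{lemma}\label{step}
For each $k$ there is an integer $h(k)$ with the following property. Let $F$ be a skeleton with $r^*(N|F)\ge h(k)$, and let $X$ be a set of at most $k$ elements from distinct classes of $F$, with $t\in X$. Then there is a skeleton $F'$, which is a union of classes of $F$, such that the elements of $X$ lie in distinct classes of $F'$ and
$$1\le r^*(N|F)-r^*(N|F')\le 4.$$
\end{lemma}

\begin{proof}
Choose the cosimplification $M$ of $N|F$ to contain $X$. By Tutte's excluded-minor theorem for graphic matroids~\cite{tut59}, $M$ has a non-graphic minor with at most $k+10$ elements that contains $X$ and, if $N/t$ is non-graphic, remains non-graphic when $t$ is contracted. By Lemma~\ref{minors}(i), this is a minor of a $3$-connected minor $M_0$ of $M$ of bounded size. Take $h(k)$ to exceed that bound.

By Lemma~\ref{minors}(ii), there is a chain of $3$-connected minors from $M_0$ to $M$ that grows by at most four elements at a time. Let $M_1$ be its last member with $r^*(M_1)<r^*(M)$. Then $r^*(M)-r^*(M_1)\le 4$. Write $M_1=M/C\del D$, with $C$ independent and $D$ coindependent. Now $M_1^*$ is a spanning restriction of $(M\del D)^*$, so the simplification of the latter is $3$-connected. Let $F'$ be the union of the classes of $F$ represented by elements of $M\del D$ that are not coloops.
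\end{proof}

Let $F$ be a skeleton, and let $\Gamma$ be a $t$-graph for $N|F$. A vertex is \emph{interior} to a class $S$ if all of its edges in $F$ belong to $S$. We write $I(S)$ for the set of these vertices, and call the other vertices of $\Gamma[S]$ the \emph{attachments} of $S$.

\begin{lemma}\label{shape}
Let $T$ be the root class of $F$. Then $|T|-|I(T)|\in\{1,2\}$. If $S$ is any other class with $|S|\ge 2$, then $|I(S)|=|S|-1$ and $I(S)$ induces a connected subgraph. Moreover, either $S$ is a path whose two ends are its attachments, or $S$ has just one attachment.
\end{lemma}

\begin{proof}
For each class $S$, the matroid $N|(F-S)$ is connected and has rank $r(F)-|S|+1$. So $\Gamma[F-S]$ is connected, and it is unbalanced if $S\ne T$. This gives the counts. If $S\ne T$, then $S$ is independent in $N$ and is a circuit of $(N|F)/(F-S)$. The latter matroid is represented on $I(S)$ by turning the edges to attachments into unbalanced loops. Hence $S$ becomes a handcuff using one or two of these loops, and the rest follows.
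\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
If $N$ is graphic, then it has a $t$-graph, so assume that it is not. By Lemma~\ref{size}, we may assume that $r^*(N)$ is as large as we please. Two applications of Lemma~\ref{step} give a skeleton $F_0$ and distinct elements $e,e'\notin F_0$. Fix $t$-graphs $G$ for $N\del e$ and $G'$ for $N\del e'$.

We shall apply Lemma~\ref{step} repeatedly to obtain skeletons $F_0\supset F_1\supset\cdots$. Since $r^*(E-F_k)\le 4k+8$, Lemma~\ref{size} shows that $E-F_k$, and each class of $F_k$, has at most $12k+27$ elements. For $\Gamma\in\{G,G'\}$ and a skeleton $F\subseteq F_0$, a vertex of $\Gamma[F]$ is \emph{exposed} if it is incident in $\Gamma$ with an edge outside $F$.

\begin{sublemma}\label{open}
Let $F\subseteq F_0$ be a skeleton, and let $y$ be an unexposed vertex of $G[F]$, with star $D_y$ in $G$. Suppose that there is a set $A\subseteq F-D_y$ containing $t$ such that $N|A$ is connected and $G'[A]$ contains every exposed vertex of $G'[F]$. Then $D_y$ is open in $N$.
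\end{sublemma}

By the rank formula in $G'$, the matroids $N/A$ and $N/F$ have the same restriction to $E-(F\cup\{e'\})$. As $N$ is cosimple, $e$ is not a coloop of this restriction. So $e$ is spanned by $A\cup(E-(F\cup\{e,e'\}))$, which avoids $D_y$. Since $D_y$ is open in $N\del e$, it is open in $N$. Thus (\ref{open}) holds.

Let $S$ be a non-trivial class of $F_k$ other than the root class, and suppose that $S$ has no exposed interior vertex in either $G$ or $G'$. By (\ref{open}), with $A=F_k-S$, the stars in $G$ of its $|S|-1$ interior vertices are open in $N$. Then $r^*(S)\le 1$ by (\ref{drop}), contradicting cosimplicity. Hence the number of non-trivial classes of $F_k$ is bounded by a function of $k$.

We can now specify the sequence. Say that a vertex of $G[F_{k-1}]$ or $G'[F_{k-1}]$ is \emph{guarded} if it is interior to no class and it is either exposed, or an attachment of the root class, or an attachment of a non-trivial class. Let $X$ consist of one element from each of the following classes of $F_{k-1}$: the root class, from which we take $t$; every non-trivial class; and, for every guarded vertex, two classes incident with it. The size of $X$ is bounded by a function of $k$. Let $F_k$ be given by Lemma~\ref{step}, and put $\Delta_k=F_{k-1}-F_k$. We call this \emph{step $k$}.

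\begin{sublemma}\label{persist}
At each step, every guarded vertex is retained and remains interior to no class, and every non-trivial class other than the root class remains a class. The root class changes at no more than one step.
\end{sublemma}

The first assertion follows from the choice of $X$. A non-trivial class $S$ other than the root class is retained, and does not join the root class. Its attachments are guarded. By Lemma~\ref{shape}, the class containing it after the step has the same interior, and so equals $S$.

Suppose that the root class grows from $T$ to $T'$. The attachments of $T$ are guarded, so each new interior vertex has all of its edges in $T'-T$, and it has at least two. Since $G[F_k]$ is connected, some edge of $T'-T$ has an end that is not a new interior vertex. Hence $|T'|-|I(T')|>|T|-|I(T)|$. By Lemma~\ref{shape}, this happens at most once, proving (\ref{persist}).

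Let $F$ be a skeleton with root class $T$. A $t$-graph for $N|F$ is \emph{normal} if either $N/t$ is non-graphic, or deleting the root leaves a balanced graph. Let $M_F$ be obtained from $N|F$ by contracting all but one element of each class other than $T$. By Lemma~\ref{shape}, a $t$-graph for $N|F$ \emph{induces} one for $M_F$, in which each of these classes is a link or a loop on its attachments.

\begin{sublemma}\label{pigeon}
There is a function $m$ such that, among any $m(|T|)$ normal $t$-graphs for $N|F$, two induce the same $t$-graph for $M_F$. Moreover, let $H$ be obtained from a normal $t$-graph for $N|F$ by removing the non-trivial classes that become loops in the induced graph, other than $T$, along with their interiors. Then $H$ is connected and, for each vertex $y$, the graph $H-y$ has no balanced component, except that $H-w$ is connected and balanced when $N/t$ is graphic, where $w$ is the root.
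\end{sublemma}

Start with an induced $t$-graph. While some vertex has only two edges, these edges lie in $T$, and we contract one of them that is a link. No element of $T-\{t\}$ is ever a loop. Otherwise, deleting it and $t$ would leave a balanced graph, and the current matroid would be graphic. So the process ends with a graph $H^\circ$ from which the induced graph is recovered by subdividing edges of $T$ and, possibly, moving $t$ to the far end of a new path attached at the root. By Lemma~\ref{reduced}, $H^\circ$ is reduced. Let $w^\circ$ be its root.

If $N/t$ is non-graphic, then, by the definition of a skeleton, $H^\circ-w^\circ$ has an unbalanced cycle that is not a loop. Its links therefore span the complement of the root star. If $N/t$ is graphic, then $T=\{t\}$, since otherwise $(N|F)/t$ has a minor isomorphic to the cosimplification of $N|F$. In this case, normality implies that $t$ is the only loop of $H^\circ$.

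In both cases $H^\circ$ is determined by its non-root stars. It represents one of at most $2^{|T|}$ matroids, and the number of induced graphs leading to a given $H^\circ$ is bounded in terms of $|T|$. So the first assertion follows from Lemma~\ref{few}. The graph $H$ is obtained from $H^\circ$ by deleting some loops other than $t$, subdividing links, and possibly moving $t$ along a new path. The second assertion now follows from (R1) and the previous paragraph, and (\ref{pigeon}) holds.

By (\ref{persist}) and the bound on the sizes of classes, within an absolutely bounded number of steps there are $m(|T|)$ consecutive steps throughout which the root class is a fixed set $T$. We take $r^*(N)$ large enough for all of these steps to be possible. Let $J$ be the set of their indices, and let $F^*$ be the skeleton reached at the end of them.

For $j\in J$, a \emph{$j$-class} is a non-trivial class of $F_j$ that is not a class of $F_{j-1}$. Each $j$-class is a class of $F^*$. Let $U_j$ be the set of vertices of $G[F_{j-1}]$ that are not in $G[F_j]$.

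\begin{sublemma}\label{separate}
Let $j\in J$.
\begin{enumerate}[{\rm (i)}]
\item If a vertex of $G$ is in $U_j$ or is interior to a $j$-class $S$, then its star is open in $N$, and is contained in $\Delta_j$ or in $\Delta_j\cup S$, respectively.
\item In $G$, no edge of $\Delta_j$ is incident with the interior of a class of $F^*$ other than a $j$-class.
\item Each $j$-class lies in a series class of $N\del\Delta_j$, and every other class of $F^*$, except possibly $T$, lies in a series class of $N|(F^*\cup\Delta_j)$.
\end{enumerate}
\end{sublemma}

By (\ref{persist}), in either $G$ or $G'$, a vertex that disappears or becomes interior at step $j$ was neither interior nor guarded beforehand, and so was not exposed. This gives the containments in (i). It also shows that we may apply (\ref{open}) to $F_{j-1}$, with $A=F_j$ or $A=F_j-S$. So (i) holds.

The interior of a non-trivial class of $F_{j-1}$ meets no other edge of $F_{j-1}$. The interior of a class created after step $j$ was unexposed at the start of the step that created it. This gives (ii). For (iii), each class $S$ in question has no coloop in the stated restriction. By (i) or (ii), it contains $|S|-1$ sets that are open in that restriction, given by its interior vertices. By (\ref{drop}), $S$ has corank one there. This proves (\ref{separate}).

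For each $j\in J$, choose $e_j\in\Delta_j$ and a $t$-graph $G_j$ for $N\del e_j$. If $N/t$ is graphic, use Lemma~\ref{unroll} to choose $G_j$ so that deleting its root leaves a balanced graph. By (\ref{pigeon}), there are distinct $i,j\in J$ such that $G_i[F^*]$ and $G_j[F^*]$ induce the same $t$-graph for $M_{F^*}$.

Call a non-trivial class of $F^*$, other than $T$, \emph{pendant} if it is a loop in this induced graph. Let $F$ be obtained from $F^*$ by removing the pendant classes, let $E_2$ be the union of $\Delta_j$ and the pendant $j$-classes, and put $E_1=E-(F\cup E_2)$.

\begin{sublemma}\label{skew}
$r(F\cup E_1)+r(F\cup E_2)=r(N)+r(F)$.
\end{sublemma}

Let $p$ be the sum of $|S|-1$ over the pendant $j$-classes $S$, and let $q$ be the corresponding sum over the other pendant classes. Counting vertices in $G_j$ gives $r(F)=r(F^*)-p-q$. In $G$, every end of an edge of $\Delta_j$ lies in $U_j$ or, by (\ref{persist}), in $G[F^*]$. So, by (\ref{separate})(ii),
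$$r(F\cup E_2)\le r(F^*)+|U_j|-q=r(F)+p+|U_j|.$$
By (\ref{separate})(i), the set $E_2$ contains the stars of $p+|U_j|$ non-root vertices of $G$, and these are open in $N$. Hence $r(F\cup E_1)\le r(N)-p-|U_j|$ by (\ref{drop}). Adding the two inequalities and using submodularity proves (\ref{skew}).

Since $e_j\in E_2$ and $e_i\in E_1$, the graphs $G_j[F\cup E_1]$ and $G_i[F\cup E_2]$ are $t$-graphs for $N|(F\cup E_1)$ and $N|(F\cup E_2)$. Their restrictions to $F$ can differ only in the order of the edges along paths, each path being a class other than $T$. Every permutation of a series class is an automorphism. So, by (\ref{separate})(iii), we may reorder the $j$-classes in the first graph to match the second, and reorder the remaining paths in the second graph to match the first.

The two graphs now agree on $F$. By (\ref{pigeon}), (\ref{skew}), and the choice of $G_i$ and $G_j$, they satisfy the hypotheses of Lemma~\ref{glue}. Therefore $N$ has a $t$-graph.
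\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{dfp}(i), it is enough to bound the size of an excluded minor $M$ that is the $2$-sum, with basepoint $t$, of $U_{2,4}$ and a $3$-connected non-binary frame matroid $N$. As $U_{2,4}$ has a $t$-graph, Lemma~\ref{dfp}(ii) implies that $N$ has none.

Let $e\in E(N)-\{t\}$. Then $N\del e$ is connected, and its $2$-sum with $U_{2,4}$ is the frame matroid $M\del e$. By Lemma~\ref{dfp}(ii), $N\del e$ is graphic or has a $t$-graph, and so it has a $t$-graph in either case. Theorem~\ref{local} now gives $|E(N)|<n$, whence $|E(M)|\le n+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bas25} S.~Bastida, N.~Brettell, R.~Campbell, G.~Drummond, E.~Hogan, C.~Semple, and G.~Toft, The excluded minors of the class of spike minors, arXiv preprint, November 2025.

\bibitem{bc87} R.~E.~Bixby and C.~R.~Coullard, Finding a small $3$-connected minor maintaining a fixed minor and a fixed element, \emph{Combinatorica} 7 (1987), 231--242.

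\bibitem{che21} R.~Chen, The $9$-connected excluded minors for the class of quasi-graphic matroids, \emph{SIAM J. Discrete Math.} 35 (2021).

\bibitem{cg18} R.~Chen and J.~Geelen, Infinitely many excluded minors for frame matroids and for lifted-graphic matroids, \emph{J. Combin. Theory Ser. B} 133 (2018), 46--53.

\bibitem{df18} M.~DeVos and D.~Funk, Almost balanced biased graph representations of frame matroids, \emph{Adv. in Appl. Math.} 96 (2018), 139--175.

\bibitem{dfp17} M.~DeVos, D.~Funk, and I.~Pivotto, On excluded minors of connectivity $2$ for the class of frame matroids, \emph{European J. Combin.} 61 (2017), 167--196. Theorem numbers refer to arXiv:1502.06896.

\bibitem{ggk00} J.~F.~Geelen, A.~M.~H.~Gerards, and A.~Kapoor, The excluded minors for $GF(4)$-representable matroids, \emph{J. Combin. Theory Ser. B} 79 (2000), 247--299.

\bibitem{ggw18} J.~Geelen, B.~Gerards, and G.~Whittle, Quasi-graphic matroids, \emph{J. Graph Theory} 87 (2018), 253--264.

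\bibitem{lo03} M.~Lemos and J.~Oxley, On the minor-minimal $3$-connected matroids having a fixed minor, \emph{European J. Combin.} 24 (2003), 1097--1123.

\bibitem{ox11} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{sey81} P.~D.~Seymour, Recognizing graphic matroids, \emph{Combinatorica} 1 (1981), 75--78.

\bibitem{sli06} D.~Slilaty, Bias matroids with unique graphical representations, \emph{Discrete Math.} 306 (2006), 1253--1256.

\bibitem{tut59} W.~T.~Tutte, Matroids and graphs, \emph{Trans. Amer. Math. Soc.} 90 (1959), 527--552.

\bibitem{zas94} T.~Zaslavsky, Frame matroids and biased graphs, \emph{European J. Combin.} 15 (1994), 303--307.

\end{thebibliography}

\end{document}
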